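\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization}{Organization of the paper}

\begin{document}
\title{Linked ideals and Cappell--Shaneson matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Yamada proved that Gompf's conjecture on Cappell--Shaneson matrices
holds for trace $n$ if and only if it holds for trace $5-n$, and they verified
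it for $-64\le n\le 69$. We derive the first theorem in a few lines from the
involution $A\mapsto I+(A-I)^{-1}$. In the second, we replace their study of
non-invertible ideals and their machine tests of similarity by a classical
bound and one elementary lemma. This gives a proof by hand for
$-22\le n\le 27$, which includes the trace they found hardest. For the other
traces we still quote their tables of ideal class representatives, so there
our proof is shorter than theirs but not independent of it.
\end{abstract}
\maketitle

\section{Introduction}

The homotopy $4$-spheres of Cappell and Shaneson \cite{CS} have long served as
test cases for the smooth $4$-dimensional Poincar\'e conjecture. A
\emph{Cappell--Shaneson matrix} is a matrix $A\in\operatorname{SL}(3;\Z)$ with
$\det(A-I)=1$. Each one determines two homotopy spheres $\Sigma_A^0$ and
$\Sigma_A^1$. This paper concerns the arithmetic that is used to recognize
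them as $S^4$.

\subsection{Historical background}
A Cappell--Shaneson matrix of trace $n$ has characteristic polynomial
$f_n(x)=x^3-nx^2+(n-1)x-1$. Aitchison and Rubinstein \cite{AR} showed that it
is similar to one of the \emph{standard} matrices
\[
X_{c,d,n}=\begin{bmatrix}0&-f_n(c)/d&(c-1)(n-c-1)\\0&c&d\\1&0&n-c\end{bmatrix},
\qquad d\mid f_n(c).
\]
The spheres of the family $A_m=X_{1,1,m+2}$ were identified with $S^4$ by
handle calculus, the last step being due to Akbulut \cite{Ak}.

Gompf \cite{Go} then proved that $X_{c,d,n}$ and $X_{c,d,n+kd}$ give the same
pair of spheres for all $k\in\Z$. This move and similarity generate
\emph{Gompf equivalence}, written $\sim$. Thus both spheres of $A$ are
diffeomorphic to $S^4$ whenever $A\sim A_0$.

\begin{conjecture}[{Gompf \cite[Conjecture 3.6]{Go}}]\label{conj}
$A\sim A_0$ for all Cappell--Shaneson matrices $A$.
\end{conjecture}

Gompf settled the traces $-6\le n\le 9$ and $n=11$. Kim and Yamada \cite{KY}
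established a symmetry between the traces $n$ and $5-n$, and used it to reach
$-64\le n\le 69$. Iwaki \cite{Iw} continued their computations to larger
traces. We know of no proof of the two theorems of \cite{KY} other than the
original one.

\subsection{Main results}
We first reprove the symmetry theorem in full, with an explicit formula valid
for all Cappell--Shaneson matrices.

\begin{theoremalpha}[{cf.\ \cite[Theorem A]{KY}}]\label{thm:A}
The map $A\mapsto A^*=I+(A-I)^{-1}$ induces a bijection between the similarity
classes of Cappell--Shaneson matrices of trace $n$ and those of trace $5-n$.
Conjecture~\ref{conj} holds for one of these traces exactly when it holds for
the other.
\end{theoremalpha}

On eigenvalues, this map is the ring isomorphism found by Kim and Yamada.
Applying it to the matrix itself makes their polynomial identities and ideal
computations unnecessary.

\begin{theoremalpha}[{\cite[Theorem B]{KY}}]\label{thm:B}
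Conjecture~\ref{conj} holds for all traces $n$ with $-64\le n\le 69$.
\end{theoremalpha}

Besides Theorem~\ref{thm:A} and an induction on the trace, which we keep, the
proof in \cite{KY} has three parts:
\begin{enumerate}
\item a determination of the ideal class monoid for trace $27$, where the
relevant order is not maximal, by the Dedekind--Kummer theorem, long ideal
computations and MAGMA;
\item similarities between particular standard matrices, certified by MAGMA;
\item MAGMA tables of ideal class representatives for the other traces.
\end{enumerate}
We remove (1) and (2), and we remove (3) for $n\le 27$. The tools are a bound
of Davenport and Lemma~\ref{lem:link}, which certifies a similarity by two
integer factorizations and one congruence. Neither tool distinguishes
invertible ideals from non-invertible ones.

\begin{remark}[Scope]
Our proof of Theorem~\ref{thm:B} is independent of \cite{KY}, and of machine
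computation, only for $-22\le n\le 27$. For the remaining traces we quote the
outcome of (3) as Proposition~\ref{prop:KY}. That is a substantial part of the
original proof, and we have found no short replacement for it. We therefore
fall short of an independent proof of Theorem~\ref{thm:B} in its full range.
Nothing else below depends on Proposition~\ref{prop:KY}.
\end{remark}

The infinite family of Kim and Yamada can also be treated without
non-invertible ideals.

\begin{corollaryalpha}[{\cite[Corollary D]{KY}}]\label{cor:C}
For each $k\in\Z$, both spheres of $M_k=X_{2,7,49k+27}$ are diffeomorphic to
$S^4$, and $M_k$ is similar to none of the matrices $A_m$.
\end{corollaryalpha}

\begin{organization}
Section~\ref{sec:pre} recalls how matrices correspond to ideals.
Section~\ref{sec:sym} proves Theorem~\ref{thm:A}. Section~\ref{sec:small}
finds a small representative of every ideal class for $3\le n\le 27$.
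Section~\ref{sec:B} deduces Theorem~\ref{thm:B} and Corollary~\ref{cor:C}.
\end{organization}

\section{Preliminaries}\label{sec:pre}

\subsection{Matrices and ideal classes}
Since $f_n(0)=f_n(1)=-1$, the cubic $f_n$ is irreducible modulo $2$, and hence
over $\Q$. Let $\theta$ be a root and put $R=\Z[\theta]$. All ideals below are
non-zero. We write $J\approx J'$ if $J'=\lambda J$ for some
$\lambda\in\Q(\theta)$.

A Cappell--Shaneson matrix $A$ of trace $n$ \emph{corresponds} to an ideal $J$
of $R$ if $Ax=\theta x$ for a column $x$ whose entries form a $\Z$-basis of
$J$. By the theorem of Latimer--MacDuffee and Taussky \cite{LM,Ta}, this
defines a bijection between similarity classes of trace $n$ and ideals of $R$
modulo $\approx$. (Conjugacy in $\operatorname{GL}(3;\Z)$ and in
$\operatorname{SL}(3;\Z)$ agree, as $\det(-I)=-1$.)

\subsection{Standard matrices and cyclic ideals}\label{sec:cyclic}
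Call an ideal $J$ \emph{cyclic} if the additive group $R/J$ is cyclic. The
cyclic ideals of index $d$ are
\[
\id{c,d}=(\theta-c)R+dR=\ker\bigl(R\to\Z/d,\ \theta\mapsto c\bigr),
\qquad f_n(c)\equiv0\pmod d .
\]
The column $\bigl((\theta-n+c)(\theta-c),\,d,\,\theta-c\bigr)^T$ is a basis of
$\id{c,d}$ and a $\theta$-eigenvector of $X_{c,d,n}$. So $X_{c,d,n}$
corresponds to $\id{c,d}$, as in \cite{AR}.

We denote the similarity class of $X_{c,d,n}$ by $(c,d,n)$. It does not depend
on the sign of $d$, and it depends on $c$ only modulo $d$. We therefore take
$d>0$, and we allow $c$ to be a fraction with denominator prime to $d$.

\section{An involution on Cappell--Shaneson matrices}\label{sec:sym}

\begin{lemma}\label{lem:star}
If $A$ is a Cappell--Shaneson matrix of trace $n$, then $A^*$ is one of trace
$5-n$, and $A^{**}=A$.
\end{lemma}

\begin{proof}
We have $A^*-I=(A-I)^{-1}$ and $A^*=A(A-I)^{-1}$. Hence $A^{**}=A$ and
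$\det(A^*-I)=\det A^*=1$. The characteristic polynomial of $A-I$ is
\[
f_n(x+1)=x^3+(3-n)x^2+(2-n)x-1 .
\]
So $(A-I)^{-1}$ has trace $2-n$, and $A^*$ has trace $5-n$.
\end{proof}

\begin{lemma}\label{lem:starstd}
The matrix $X_{c,d,n}^*$ lies in the class $\bigl(c/(c-1),\,d,\,5-n\bigr)$.
(For $d=1$ the first entry is immaterial.)
\end{lemma}

\begin{proof}
Let $x$ be the eigenvector of Section~\ref{sec:cyclic}, and put
$\theta^*=1+(\theta-1)^{-1}$. Then $X_{c,d,n}^*x=\theta^*x$, so $\theta^*$ is a
root of $f_{5-n}$. As $f_n(1)=f_{5-n}(1)=-1$, the mutually inverse numbers
$\theta-1$ and $\theta^*-1$ are units of $\Z[\theta]$ and $\Z[\theta^*]$
respectively. These two rings therefore coincide. The entries of $x$ are a
basis of the kernel of the homomorphism to $\Z/d$ given by $\theta\mapsto c$,
and this homomorphism sends $\theta^*$ to $c/(c-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
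The involution commutes with conjugation, so Lemma~\ref{lem:star} gives the
bijection. The residue $c/(c-1)$ in Lemma~\ref{lem:starstd} does not involve
$n$, so $X_{c,d,n}^*\sim X_{c,d,n+kd}^*$. Thus the involution preserves
$\sim$. Finally $A_0^*$ lies in $(1,1,3)$, so $A_0^*\sim A_0$. Hence
$A\sim A_0$ if and only if $A^*\sim A_0$.
\end{proof}

\section{Small representatives of ideal classes}\label{sec:small}

\subsection{Linked ideals}
For a fraction $r=p/q$ in lowest terms, put
\[
F_n(r)=\bigl|p^3-pq^2-q^3-n\,pq(p-q)\bigr|=\bigl|q^3f_n(r)\bigr| .
\]
This is the absolute value of the norm of $p-q\theta$, and it is prime to $q$.
The next lemma is an instance of the classical linkage of ideals. For integers
$r$ and $r'$ it amounts to a conjugation used by Gompf in the proof of
\cite[Theorem 3.4]{Go}. Allowing fractions is what makes it sufficient here.

\begin{lemma}\label{lem:link}
Suppose that $F_n(r)=ad$ and $F_n(r')=ad'$ for positive integers $a,d,d'$, and
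that $r\equiv r'\pmod a$. Then $\id{r,d}\approx\id{r',d'}$, that is,
$(r,d,n)=(r',d',n)$.
\end{lemma}

\begin{proof}
Let $\alpha=p-q\theta$. The ideals $\alpha R\subset\id{r,ad}$ both have index
$ad$. So $R/\alpha R=\Z/ad$ and $\id{r,a}=\alpha R+aR$. For
$\lambda\in\Q(\theta)$ it follows that
\[
\lambda\id{r,a}\subset\alpha R
\iff \lambda\in R\text{ and }a\lambda\in\alpha R
\iff \lambda\in\id{r,d}.
\]
Thus $\id{r,d}=\alpha\cdot\{\mu\in\Q(\theta):\mu\id{r,a}\subset R\}$. The same
argument applies to $r'$, and $\id{r',a}=\id{r,a}$.
\end{proof}

\subsection{A bound for the index}
The discriminant of $f_n$ is $\Delta_n=s_n^2-32$, where $s_n=n^2-5n+3$. We use
the following theorem from the geometry of numbers.

\begin{theorem}[Davenport \cite{Da}]\label{thm:Dav}
Let $L_1,L_2,L_3$ be real linear forms in three variables whose determinant has
absolute value $\delta>0$. Then the infimum of $|L_1L_2L_3|$ on
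$\Z^3\smallsetminus\{0\}$ either equals $\delta/7$ or is at most $\delta/9$.
\end{theorem}

\begin{lemma}\label{lem:bound}
For $3\le n\le 6$, every ideal of $R$ is principal. For $n\ge7$, every ideal
class contains an ideal of index less than $s_n/9$.
\end{lemma}

\begin{proof}
Let $A$ be a Cappell--Shaneson matrix of trace $n$, and let $0\ne v\in\Z^3$.
The integer $D(v)=\det(v,Av,A^2v)$ is non-zero because $f_n$ is irreducible.
By the Cayley--Hamilton theorem,
\[
(\theta^2-n\theta+n-1)\,v+(\theta-n)\,Av+A^2v
\]
is a $\theta$-eigenvector of $A$. The three coefficients form a basis of $R$,
so $A$ corresponds to an ideal of index $|D(v)|$.

Diagonalize $A$ by a matrix $S$ with $|\det S|=1$, and put $z=S^{-1}v$.
Vandermonde's formula gives $|D(v)|=\sqrt{|\Delta_n|}\,|z_1z_2z_3|$.
For $3\le n\le6$ we have $|\Delta_n|\le49$, and Minkowski's bound for a product
of three linear forms gives a $v$ with
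$|D(v)|\le\frac{8}{9\pi}\sqrt{|\Delta_n|}<2$.

For $n\ge7$ we have $(s_n-1)^2<\Delta_n<s_n^2$. So $S$ can be taken real, and
the integer $\min|D(v)|$ differs from the irrational number
$\sqrt{\Delta_n}/7$. By Theorem~\ref{thm:Dav} it is less than $s_n/9$.
\end{proof}

\subsection{The traces $7\le n\le 27$}

\begin{proposition}\label{prop:small}
For $7\le n\le27$, every ideal class of $R$ contains a cyclic ideal of index at
most $2n-7$.
\end{proposition}

\begin{proof}
Let $J$ have the least index $d$ in its class. Then $d<s_n/9<67$ by
Lemma~\ref{lem:bound}. Minimality gives $J\not\subset\ell R$ for every prime
$\ell$. Since $R/2R$ is a field, $J+2R=R$, and so $d$ is odd.

\smallskip\noindent\emph{Case 1: $J=\id{c,d}$ is cyclic.}
Suppose that $d>2n-7$. Then $2n-5\le d<s_n/9$. This forces $n\ge21$, and leaves
only the odd $d$ in the following ranges.
\[
\begin{array}{c|ccccccc}
n&21&22&23&24&25&26&27\\\hline
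d&37&39\text{--}41&41\text{--}45&43\text{--}49&45\text{--}55&47\text{--}59&49\text{--}65
\end{array}
\]
Solve $f_n(c)\equiv0\pmod d$ for these $32$ pairs $(n,d)$. The solutions give
the principal ideals $\id{2,2n-5}=(\theta-2)R$ and
$\id{-1,2n+1}=(\theta+1)R$, and the $24$ triples $(n,d,c)$ of
Table~\ref{tab:small}. For each of these triples, Lemma~\ref{lem:link} provides
an equivalent ideal of index $d'<d$. Every solution therefore contradicts the
minimality of $d$.

\begin{table}[htb]
\small
\[
\begin{array}{rrr|rrrr||rrr|rrrr}
n&d&c&r&a&r'&d'&n&d&c&r&a&r'&d'\\\hline
21&37&23&4/5&7&1/3&13& 26&49&38&5/4&11&1/3&11\\
21&37&33&-4&13&1/3&7& 26&53&32&1/5&7&3&19\\
22&41&4&4&5&-1&9& 26&53&48&-5&17&2/3&7\\
22&41&6&6&11&1/2&3& 26&59&26&5/7&23&4&11\\
22&41&12&2/7&27&5/4&17& 27&49&9&9&25&2/3&5\\
23&43&40&-3&7&1/2&5& 27&49&16&-1/3&7&2&7\\
24&43&31&2/7&29&5/3&23& 27&49&23&-3/2&17&4/3&19\\
24&43&34&-9&67&4/7&23& 27&49&30&3/5&13&-2&13\\
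25&47&9&9&23&4/3&13& 27&49&37&1/4&5&-1&11\\
25&51&47&-4&11&3/2&13& 27&49&44&-5&19&4/3&17\\
25&53&11&2/5&11&3/2&13& 27&53&4&4&5&-1&11\\
25&55&7&7&13&1/2&3& 27&65&24&7/3&31&-1/4&19
\end{array}
\]
\caption{In each entry $r\equiv c\pmod d$, $F_n(r)=ad$, $r'\equiv r\pmod a$
and $F_n(r')=ad'$.}\label{tab:small}
\end{table}

\smallskip\noindent\emph{Case 2: $J$ is not cyclic.}
Then $Q=J+\ell R$ has index $\ell^2$ for some prime $\ell$, and
$\ell\in\{3,5,7\}$. Such an ideal comes from a quadratic factor of $f_n$ modulo
$\ell$. So there is a root $c$ of $f_n$ modulo $\ell$ with
\[
Q=\ell R+g(\theta)R,\qquad g(x)=\frac{f_n(x)-f_n(c)}{x-c}.
\]
As $c\not\equiv0,1\pmod\ell$, we may take for $c$ the first of $-1,2,3,-2,4$
that lies in its residue class. The corresponding values of $F_n(c)$ are
\[
2n+1,\quad 2n-5,\quad 6n-23,\quad 6n+7,\quad 12n-59 .
\]
Only the first occurs for $\ell=3$, and only the first three for $\ell=5$. In
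every case $F_n(c)/\ell\le2n-7$. From $(\theta-c)g(\theta)=-f_n(c)$ we get
\begin{equation}\label{eq:Q}
(\theta-c)\,Q=\ell\,\id{c,F_n(c)/\ell},
\end{equation}
which finishes the proof when $J=Q$.

Suppose that $J\ne Q$. Then $3\ell^2\le d<67$, so $\ell=3$ and $3\mid 2n+1$.
Hence $n\le25$ and $d\le55$, and $[Q:J]$ is $3$ or $5$.

The only ideal of index $3$ is $P=\id{-1,3}$. It is coprime to $Q$ because
$g(-1)=3n+2$, so $PQ=3R$. If $[Q:J]=3$, then $P$ annihilates $Q/J$. This gives
$3R\subset J$ and $J=Q$, a contradiction.

If $[Q:J]=5$, then $d=45$, which forces $n=25$ and $J=Q\,\id{2,5}$. By
\eqref{eq:Q},
\[
J\approx\id{-1,17}\id{2,5}=\id{8/9,85}.
\]
Since $F_{25}(8/9)=11\cdot85$, $F_{25}(3/2)=11\cdot13$ and
$8/9\equiv3/2\pmod{11}$, Lemma~\ref{lem:link} gives $J\approx\id{3/2,13}$.
This again contradicts minimality.
\end{proof}

\section{Gompf's conjecture for small traces}\label{sec:B}

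\subsection{Proof of Theorem~\ref{thm:B} for $-22\le n\le27$}\label{sec:ind}
We follow the induction of \cite[Section 6]{KY}. For $3\le n\le6$, the only
similarity class is $(1,1,n)\sim(1,1,2)$, by Lemma~\ref{lem:bound}. With
Theorem~\ref{thm:A}, this proves Conjecture~\ref{conj} for the traces in
$[-1,6]$.

Let $7\le n\le27$, and assume the conjecture for the traces in $[6-n,n-1]$. By
Proposition~\ref{prop:small}, each class of trace $n$ is $(c,d,n)$ for some
$1\le d\le2n-7$. It is Gompf equivalent to $(c,d,n-d)$, whose trace lies in
$[6-n,n-1]$. So the conjecture holds for trace $n$, and by Theorem~\ref{thm:A}
also for trace $5-n$. \qed

\subsection{Proof of Theorem~\ref{thm:B} for the remaining traces}
For $28\le n\le69$ the order $R$ is maximal, and Kim and Yamada computed its
class group with MAGMA. The following statement is read from their tables. We
do not reprove it.

\begin{proposition}[{\cite[Section 5.4]{KY}}]\label{prop:KY}
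For $28\le n\le69$, each similarity class of trace $n$ either is $(c,d,n)$ with
$1\le d\le2n-7$, or is one of the twelve classes in the first column of
Table~\ref{tab:exc}.
\end{proposition}

To continue the induction of Section~\ref{sec:ind} up to $69$, it is enough to
move each of these twelve classes from its trace $n$ to a trace in $[6-n,n-1]$.
Table~\ref{tab:exc} does this.

A row is read as follows. The current class is given by a residue modulo $d$,
and that residue is $r$. Gompf's move changes the trace to $m$, which is
congruent to the current trace modulo $d$. Lemma~\ref{lem:link} then rewrites
$(r,d,m)$ as $(r',d',m)$, and this becomes the current class. After the last
row of a block, one more move gives the trace in the final column. For example,
the second block says
\[
(78,107,56)\sim(11/7,107,-51)=(-20,89,-51)\sim(-20,89,38).
\]
The equality holds because $F_{-51}(11/7)=151\cdot107$,
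$F_{-51}(-20)=151\cdot89$ and $11/7\equiv-20\pmod{151}$. Every final trace lies
in the required interval. \qed

\begin{table}[htb]
\small
\[
\begin{array}{l|rrrrrr|r}
\text{class}&m&d&r&a&r'&d'&\text{final trace}\\\hline
(32,103,52)&-51&103&-7/3&101&1/14&121&\\
 &-51&121&9/5&79&-14&101&50\\\hline
(78,107,56)&-51&107&11/7&151&-20&89&38\\\hline
(15,109,57)&-52&109&15&131&4/9&79&27\\\hline
(107,117,58)&-59&117&-10&47&7/4&109&50\\\hline
(101,123,58)&-65&123&-22&181&5/8&47&-18\\\hline
(83,141,58)&58&141&1/17&75&14/13&165&\\
 &-107&165&14/13&107&-5/3&119&12\\\hline
(26,139,61)&61&139&8/11&103&13/5&291&\\
 &-230&291&-1/22&365&16/13&391&\\
 &161&391&16/13&259&1/17&149&12\\\hline
(146,159,64)&-95&159&-13&95&4/7&89&-6\\\hline
(41,173,67)&-106&173&14/13&101&3/10&233&\\
 &127&233&3/10&109&16/17&267&\\
 &-140&267&16/17&163&-3/7&179&39\\\hline
(50,179,67)&67&179&13/11&111&-19&291&\\
 &-224&291&-19&269&3/14&397&\\
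 &173&397&3/14&193&14&149&24\\\hline
(126,197,68)&68&197&7/11&97&-17&265&\\
 &-197&265&-17&209&5/12&407&\\
 &210&407&5/12&211&18&277&\\
 &-67&277&18&95&8/11&205&\\
 &138&205&38&679&5/18&227&\\
 &-89&227&-88&69&5/7&97&8\\\hline
(80,181,69)&69&181&13/16&209&-9/5&211&\\
 &-142&211&-1/24&341&14/5&269&\\
 &127&269&14/5&289&1/21&151&-24
\end{array}
\]
\caption{In each row $F_m(r)=ad$, $r'\equiv r\pmod a$ and $F_m(r')=ad'$.}
\label{tab:exc}
\end{table}

\begin{remark}
For eleven of the twelve classes, the route in Table~\ref{tab:exc} is the one
found by Kim and Yamada; we supply the certificates $(r,a,r')$. The class
$(78,107,56)$ occurs in their tables but not among the exceptional cases listed
in the 2017 arXiv version. It does need separate treatment, since no integer in
$[-50,55]$ is congruent to $56$ modulo $107$. We have not checked the journal
version on this point.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:C}}
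We have $M_k\sim X_{2,7,6}\sim A_0$ by Section~\ref{sec:ind}, so both spheres
of $M_k$ are diffeomorphic to $S^4$. Moreover
\[
M_k-2I\equiv\begin{bmatrix}-2&0&-4\\0&0&0\\1&0&2\end{bmatrix}\pmod 7,
\qquad
A_m-2I=\begin{bmatrix}-2&1&0\\0&-1&1\\1&0&m-1\end{bmatrix}.
\]
Modulo $7$, the first matrix has rank $1$ and the second has rank at least $2$.
So $M_k$ and $A_m$ are not similar. \qed

\end{document}
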